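\documentclass[graybox]{svmult}
\usepackage{amsmath,amssymb}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Mth}{M_{\mathrm{th}}}

\begin{document}

\title*{Global regularity below the horizon threshold in inhomogeneous quantum gravitational collapse}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\abstract{We consider the collapse of an arbitrary spherically symmetric massless scalar field in a covariant effective model that has the Friedmann equation of loop quantum cosmology. We prove that smooth data, of any size, cannot produce a singularity before an apparent horizon is reached. Below a sharp threshold mass the solution is global, has no horizon and has uniformly bounded curvature, and compactly supported data disperse.}

\section{Inhomogeneous collapse of a massless scalar field}
\label{sec:1}

In loop quantum gravity (LQG) the contraction of a homogeneous region is governed by the effective Friedmann equation \cite{APS}
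\begin{equation}
\dot a^2/a^2=(8\pi/3)\,\rho\,(1-\rho/\rho_{\mathrm{cr}}),\qquad G=c=1 .
\label{friedmann}
\end{equation}
Tavakoli, Dapor and Marto \cite{TDM} applied it to a homogeneous ball of massless scalar field. They found a threshold radius below which the ball bounces without forming a horizon, as had been seen with other corrections in \cite{BGMS}. Homogeneity, however, excludes the focusing of waves at the centre. Classically this focusing produces arbitrarily small black holes and naked singularities \cite{Choptuik,C94}.

Later work has gone beyond homogeneity in two directions. For dust, the minimal mass of a black hole is known \cite{KSW,LMYZ,GLSW}, but shell-crossing singularities form for wide classes of profiles \cite{FHW}. For a scalar field, numerical studies find a mass gap in some effective models \cite{Husain,ZK,Chen} and none in others \cite{Benitez}. The closest theorem we know is due to Cicortas \cite{Cicortas}, who proved regularity below a mass gap in classical $(2+1)$-dimensional gravity. In this paper we remove homogeneity while keeping both the matter and the exact law (\ref{friedmann}) of \cite{TDM}, and we prove regularity for large data.

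We choose units in which $\ell:=(3/8\pi\rho_{\mathrm{cr}})^{1/2}=1$ and absorb a factor $\sqrt{4\pi}$ into the field $\phi$. For a metric $\gamma_{ab}dy^ady^b+r^2d\Omega^2$ with mass function $m$, set
\begin{equation}
f(r,m)=1-\frac{2m}{r}+\frac{4m^2}{r^4}=1-r^2x(1-x),\qquad x=\frac{2m}{r^3}.
\label{f}
\end{equation}
The field equations, with derivatives taken in the metric $\gamma$, are
\begin{equation}
\begin{gathered}
|\nabla r|^2=f,\qquad \Box r=\partial_rf(r,m),\qquad \nabla^a(r^2\nabla_a\phi)=0,\\
\nabla_am=r^2\big(\nabla_a\phi\nabla_b\phi-\tfrac12\gamma_{ab}|\nabla\phi|^2\big)\nabla^br .
\end{gathered}
\label{model}
\end{equation}
These are the spherically symmetric equations of Ling and Yu \cite{LY} in four dimensions, with their two branches joined by taking $m$ as the unknown (see \cite{CR} for second-order equations of this type). We impose them in closed form for all $x\ge0$, with no cut-off.

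On a flat Friedmann space-time $x=\rho/\rho_{\mathrm{cr}}$ and $f=1-r^2\dot a^2/a^2$, so (\ref{friedmann}) is recovered. There $x\propto r^{-6}$ on a comoving sphere, and $f$ is smallest at $x=2/5$, as in \cite{TDM}. In vacuum one obtains the metric of \cite{KSW,LMYZ}, which is singular at $r=0$. The model therefore has no built-in bound on the curvature.

Following Christodoulou \cite{C86}, we use outgoing null cones $u=\mathrm{const}$, with $u$ the proper time at the centre:
\begin{equation}
ds^2=-2g\,du\,(dr+b\,du)+r^2d\Omega^2,\qquad g=2b/f .
\end{equation}
Ingoing rays are the integral curves of $D=\partial_u-b\partial_r$. Define
\[
h=(r\phi)_r,\qquad \eta=h_r,\qquad p=\phi_r,\qquad q=D\phi/b,\qquad k=-r\,\partial_rf(r,m)/f .
\]
Then $\phi=r^{-1}\int_0^rh\,dr$, $rp=h-\phi$, and (\ref{model}) reduces to
\begin{equation}
2m_r=r^2fp^2,\qquad rb_r=-kb,\qquad Dh=-bkp,
\label{bondi}
\end{equation}
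with $m=0$ and $b=1/2$ at $r=0$. These equations imply
\begin{equation}
(rbq)_r=bp,\qquad 2Dm=-bfr^2q^2 .
\label{flux}
\end{equation}
The first identity is the wave equation. For the second, $\Xi=2Dm+bfr^2q^2$ vanishes at $r=0$ and obeys $\Xi_r=\frac12r^2p^2(\partial_mf)\,\Xi$.

The trapping parameter used in \cite{TDM} is $\Theta=-f/2r^2$. A sphere is thus untrapped, marginally trapped or trapped according as $f>0$, $f=0$ or $f<0$.

\section{The threshold for trapped surfaces}
\label{sec:2}

The data are a smooth profile $\phi_0$ on the part $0\le r\le R$ of the cone $u=0$, for which $m$ is finite and $f>0$. We write $h_0=(r\phi_0)_r$ and $M=m(0,R)$. The domain of dependence is the triangle $\Delta_R$ bounded by the centre and the ingoing ray from $(0,R)$. As long as $f>0$, Eqs.~(\ref{bondi}) and (\ref{flux}) give $0\le m\le M$ in $\Delta_R$.

Since $x(1-x)\le1/4$, the inequality $f\le0$ requires $r\ge2$. It also requires $2m=r^3x\ge[x(1-x)^3]^{-1/2}\ge16/(3\sqrt3)$. Restoring $\ell$, we put
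\begin{equation}
\Mth:=\frac{8\ell}{3\sqrt3}.
\end{equation}
This number is not new: it is the extremal mass of the vacuum metric \cite{KSW,LMYZ}. What is new is that nothing other than trapping can stop the evolution. We say that \emph{a horizon is reached} if $\inf f=0$ on the maximal solution in $\Delta_R$.

\begin{theorem}
\label{thm}
(a) For any data, either a horizon is reached, or the solution is smooth in $(u,r)$ and has bounded curvature throughout $\Delta_R$. The second alternative holds whenever $R<2\ell$ or $M<\Mth$.

(b) Let the data be given on the whole cone, with $h_0$ and $h_0'$ bounded and total mass $M<\Mth$. Then the solution exists for all $u,r\ge0$. Every sphere of symmetry is untrapped, and the curvature is bounded uniformly in $u$ and $r$. If $\phi_0$ has compact support, then $\sup_r|\phi|$ and the Bondi mass tend to zero as $u\to\infty$.

(c) For every $M>\Mth$ there are compactly supported data of mass $M$ for which a horizon is reached in finite time.
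\end{theorem}

The proof starts from a continuation criterion.

\begin{lemma}
\label{local}
The data have a unique smooth solution for a short time. It can be continued in $\Delta_R$ as long as $h$, $\eta$ and $1/f$ remain bounded.
\end{lemma}

\begin{proof}
We use the iteration of \cite{C86} and check what it needs. The radial equations read
\begin{equation}
rx_r+3x=fp^2,\qquad b_r=-\frac{brx(4x-1)}{f},\qquad p=\int_0^1s\,\eta(sr)\,ds .
\label{radial}
\end{equation}
If $h$, $\eta$, $m$ and $1/f$ are bounded, then so are $x$, $rx_r$ and $b_{rr}$. A change $\delta h$ alters $rp$, and hence $rx$ and $b_r$, by $O(\sup|\delta h|)$.

Extend the data slightly beyond $R$, and solve $Dh=b_r(h-\phi)$ with $b$ and $\phi$ taken from the previous iterate. For a short time this map preserves a ball of $C^1$ and contracts in $C^0$. By (\ref{radial}), $x$ and $rx_r$ are as regular as $\eta$, so the Moser estimates give $\|b_r\|_{C^n}\le C_n(1+\|h\|_{C^n})$. Gronwall's inequality then controls all derivatives while the stated bounds hold.
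\end{proof}

\section{Quantum dynamics near the centre}
\label{sec:3}

The main step is the following estimate.

\begin{proposition}
\label{prop}
If $f\ge f_0>0$, then $|h|+|\eta|\le C$. The constant depends only on $f_0$ and the data. For data as in Theorem~\ref{thm}(b) it is independent of $R$.
\end{proposition}

At small radii the equations become invariant under a scaling with $m\sim r^2$ and $\phi\sim r^{1/2}$, so the bound $m\le M$ gives no control there. We use the invariant variables
\[
w=2m/r^2,\qquad P=\sqrt r\,p,\qquad Q=\sqrt r\,q,\qquad Y=\sqrt r\,\eta,
\]
in which $f=1-rw+w^2$ and $k=(4w^2-rw)/f$. From now on a prime denotes $r\partial_r$ and a dot denotes $(r/b)D$, so that $\dot r=-r$. Equations (\ref{bondi}) and (\ref{flux}) give $\dot h=-k(h-\phi)$ and
\begin{align}
w'&=fP^2-2w, & P'&=Y-\tfrac32P, \label{out}\\
\dot w&=2w-fQ^2, & \dot P&=(\tfrac12-k)P-Q. \label{in}
\end{align}
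Differentiating $Dh=-bkp$ in $r$ gives $\dot\eta=-2k\eta+(k^2+2k-k')p$. Here
\[
f^2k'=(8w-r-3rw^2)\,w'+rw(3w^2-1),
\]
and substituting (\ref{out}) yields
\begin{equation}
\dot Y=-(\tfrac12+2k)Y+\Sigma,\qquad
\Sigma=\frac{3w(8w-r)P-(8w-r-3rw^2)P^3}{f}.
\label{Y}
\end{equation}

Put $\theta=\arctan w$, $\sigma=\sin2\theta=2w/(1+w^2)$ and $k_0=2\sigma w\in[0,4)$. For $r\le1$, uniformly in $w\ge0$,
\begin{equation}
\begin{gathered}
f=(1+w^2)(1+O(r)),\qquad k=k_0+O(r),\\
\Sigma=\Sigma_0+O\big(r|P|+r|P|^3\big),\qquad \Sigma_0=4\sigma P(3w-P^2).
\end{gathered}
\label{approx}
\end{equation}
All $O$-constants in this section are absolute. We fix a small absolute constant $r_1$ and set $\kappa=1-r_1/2$.

Consider first the region $r\ge r_1$. There $w\le2M/r^2$, so $|k|\le C/r$. By (\ref{flux}), $\int fr^2q^2\,dr\le2M$ along each ingoing ray. By Cauchy--Schwarz, $\phi$ differs from its initial value on the ray by at most
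\begin{equation}
\int|q|\,dr\le(2M/f_0r)^{1/2}.
\label{phi}
\end{equation}
Since $\int_{r_1}^\infty|k|\,dr/r\le C$, the equation for $h$ gives $|h|\le C$. Hence $|p|\le C/r$ and $|\Sigma|/\sqrt r\le C/r$. The equation $\dot\eta=-2k\eta+\Sigma/\sqrt r$ now gives $|\eta|\le C$ for $r\ge r_1$.

For $r\le r_1$ we begin with a one-sided bound on $Y$. This is enough to control $P$.

\begin{lemma}
\label{cone}
Suppose that, on one cone, $Y\sgn P\le E$ for $0<r\le\bar r\le r_1$, where $E$ is a constant. Then $\Pi=|P|$ satisfies, on this interval,
\begin{equation}
\Pi\le\tfrac23E,\qquad \kappa\Pi^3\le3\theta\,(E-\Pi/2).
\label{reach}
\end{equation}
\end{lemma}

\begin{proof}
Where $P\ne0$ we have $\Pi'\le E-\frac32\Pi$, which gives the first bound. Also
\[
\theta'=\frac{f}{1+w^2}P^2-\sigma\ge\kappa\Pi^2-2\theta .
\]
So, where $P\neq0$, the function $\Gamma=\kappa\Pi^3-3\theta(E-\Pi/2)$ obeys
\begin{align*}
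\Gamma'&\le(3\kappa\Pi^2+\tfrac32\theta)(E-\tfrac32\Pi)-3(\kappa\Pi^2-2\theta)(E-\tfrac12\Pi)\\
&=-3\Gamma-\theta(\tfrac32E+\tfrac34\Pi)\le-3\Gamma .
\end{align*}
Since $\Gamma\le0$ at the centre and at the zeros of $P$, it is nowhere positive.
\end{proof}

As $\theta\le\min(w,\pi/2)$, Lemma~\ref{cone} gives $\kappa\Pi^3\le3wE$ and $\Pi^3=O(E)$. Under its hypothesis, therefore,
\begin{equation}
\Sigma=\Sigma_0+O(r_1E),\qquad
\Sigma=4\sigma(\kappa\Pi^3-3w\Pi)+O(r_1E)\quad\text{if }P\le0 .
\label{source}
\end{equation}

The source $\Sigma$ can raise $Y$ in two ways. For $P>0$ it does so at large $w$, where $P$ is damped along the rays. For $P<0$ it does so behind steep fronts, but a positive $Y$ then lowers $|P|$ outwards. The next lemma uses both facts to obtain a bound whose value does not depend on the data.

\begin{lemma}
\label{universal}
There is $r_2>0$, independent of $u$, such that $Y\sgn P\le5/2$ and $|Y|\le31$ for $r\le r_2$.
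\end{lemma}

\begin{proof}
Let $\varepsilon=1/80$, $E(r)=\max\{5/2,(r/r_0)^\varepsilon\}$ and $P_\pm=\max(\pm P,0)$. Put
\[
z=\frac{4w}{1+4w},\qquad \nu=\tfrac14+z,\qquad \mu=1/\nu\in[\tfrac45,4].
\]
We claim that, for $r\le r_1$,
\begin{equation}
wP^2<\tfrac38E^2,\qquad Y<U:=E(1+\mu P_-^2),\qquad -Y<E(1+\mu P_+^2).
\label{barrier}
\end{equation}
The left sides are bounded on $r=r_1$ and on the initial cone, and they vanish at the centre. So (\ref{barrier}) holds on these three sets if $r_0$ is small enough.

Suppose that it fails elsewhere, and take a point of equality with the least $u$. On that cone the non-strict inequalities hold, so Lemma~\ref{cone} applies with $E=E(r)$. The derivative of the left side minus the right side along the ingoing ray, taken from the past, must be nonnegative. We show that it is negative, using $-\varepsilon E\le\dot E\le0$. By the symmetry $\phi\to-\phi$ there are three cases.

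\emph{Case 1: $V:=wP^2=\frac38E^2$.} From $|P|\le\frac23E$ we get $w\ge27/32$, so $k_0>1.66$. Also $V\ge75/32$. By (\ref{in}),
\[
\dot V=(3-2k)V-fP^2Q^2-2wPQ\le(3-2k)V+w^2/f .
\]
Since $w^2/f=k_0/4+O(r_1)$,
\[
(V-\tfrac38E^2)^{\textstyle\cdot}\le V\big(3+2\varepsilon-\tfrac{142}{75}k_0+O(r_1)\big)\le V\big(-\tfrac1{10}+O(r_1)\big)<0 .
\]

\emph{Case 2: $Y=U$ and $P\ge0$.} Here $U=E$. If $w=0$ then $\Sigma_0=0$. Otherwise $\Sigma_0=2k_0P(3-P^2/w)$, and $wP^2\le\frac38E^2$ with $E\ge5/2$ gives
\[
P\Big(3-\frac{P^2}{w}\Big)\le3P-\frac{8P^5}{3E^2}\le\frac{12}5\Big(\frac{9E^2}{40}\Big)^{1/4}\le\frac{21}{20}E .
\]
As $k_0<4$,
\[
(Y-U)^{\textstyle\cdot}\le E\big(-\tfrac12+\varepsilon+\tfrac1{10}k_0+O(r_1)\big)<0 .
\]

\emph{Case 3: $Y=U$ and $P=-\Pi<0$.} We have $\nu_w=4/(1+4w)^2$ and $\mu_w=-\mu^2\nu_w$. Using (\ref{in}) and minimising over $Q$,
\begin{align*}
(\mu\Pi^2)^{\textstyle\cdot}&=(1-2k)\mu\Pi^2-2w\nu_w\mu^2\Pi^2+f\nu_w\mu^2\Pi^2Q^2+2\mu\Pi Q\\
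&\ge(1-2k)\mu\Pi^2-2w\nu_w\mu^2\Pi^2-1/(f\nu_w).
\end{align*}
Together with (\ref{Y}) this gives
\begin{equation}
(Y-U)^{\textstyle\cdot}\le\Sigma-E\Big[\frac12-\varepsilon+2k-\frac1{f\nu_w}\Big]-E\Pi^2\Big[\Big(\frac32-\varepsilon\Big)\mu-2w\nu_w\mu^2\Big].
\label{key}
\end{equation}
The first bracket equals
\[
\frac{1-8w+18w^2}{4(1+w^2)}-\varepsilon+O(r_1)\ge\frac1{80}+O(r_1),
\]
because $9-80w+179w^2>0$. Since $w\nu_w=z(1-z)$, the second bracket equals
\[
1+\mu^2\big[(z-\tfrac12)^2+\tfrac1{16}\big]-\varepsilon\mu\ge1 .
\]
Finally, $3wE\ge\kappa\Pi^3$ gives
\[
12w\Pi+E\Pi^2\ge2(12wE\Pi^3)^{1/2}\ge4\kappa\Pi^3 .
\]
Hence $\Sigma\le E\Pi^2+O(r_1E)$, by (\ref{source}) and $\sigma\le1$. The right side of (\ref{key}) is then at most $E(-\frac1{80}+O(r_1))<0$.

This proves (\ref{barrier}). Choose $r_2\le r_1$ so that $E=5/2$ for $r\le r_2$. There $|P|\le5/3$ and $|Y|\le\frac52(1+\frac{100}9)<31$.
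\end{proof}

The bound of Lemma~\ref{universal} is scale invariant, so it does not yet exclude a self-similar singularity. Its numerical value, however, is small enough to force decay.

\begin{lemma}
\label{decay}
There is $r_3>0$, independent of $u$, such that $|Y|\le A(r):=(r/r_3)^{7/16}$ for $r\le r_2$.
\end{lemma}

\begin{proof}
For small $r_3$ we have $|Y|<A$ on $r=r_2$ and on the initial cone. Also $Y/A\to0$ at the centre, because $Y=\sqrt r\,\eta$. Take again a first point of equality, say with $Y=A$. Lemma~\ref{cone} applies there with $E=\min(A,5/2)$, and
\begin{equation}
(Y-A)^{\textstyle\cdot}=-(\tfrac1{16}+2k)A+\Sigma .
\label{YA}
\end{equation}
It suffices to prove $\Sigma\le(2k_0+0.051+O(r_1))A$, which makes (\ref{YA}) negative.

\emph{Case 1: $P>0$.} Lemma~\ref{universal} forces $A\le5/2$. On the part of the cone inside this point, $|Y|\le A$ and (\ref{out}) give $|P|\le\frac{16}{31}A$.

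We claim that $\theta<\frac\pi{25}A^2\le\frac\pi4$ there. This holds near the centre, where $\theta=O(r)$. At a first radius of equality we would have $\sigma\ge4\theta/\pi=\frac4{25}A^2$, and so
\[
\theta'\le P^2-\sigma\le\big[(\tfrac{16}{31})^2-\tfrac4{25}\big]A^2<0.107A^2<\tfrac78\cdot\tfrac\pi{25}A^2=(\tfrac\pi{25}A^2)',
\]
which is impossible. Consequently
\begin{equation}
w\le4\theta/\pi\le\tfrac4{25}A^2 .
\label{wA}
\end{equation}
Since $P(3-P^2/w)\le2\sqrt w\le A$, we get $\Sigma_0\le2k_0A$.

\emph{Case 2: $P=-\Pi\le0$.} By (\ref{source}),
\[
\Sigma=2k_0E+B+O(r_1E),\qquad B=4\sigma\big[\kappa\Pi^3-w(3\Pi+E)\big].
\]
We may assume $B>0$. Put $y=\Pi/E$ and $n=\kappa\Pi^3/(wE)$. Then $B>0$ and (\ref{reach}) give $1+3y<n\le3-\frac32y$, so $y<4/9$. Since $\sigma\le2w$ and $w\le y^3E^2/n$,
\[
B\le8E^5\,y^6\,\frac{n-1-3y}{n^2}.
\]
For $y\le2/15$ the factor after $8E^5$ is at most $y^6/4<10^{-5}$. For $y\ge2/15$ it increases with $n$ on the allowed range, so it is at most
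\[
\frac{y^6(2-\frac92y)}{(3-\frac32y)^2}\le\frac9{49}\,y^6\Big(2-\frac92y\Big)\le\frac9{49}\cdot\frac27\Big(\frac8{21}\Big)^6<1.61\times10^{-4}.
\]
With $8E^4\le312.5$ this gives $B<0.051E\le0.051A$.
\end{proof}

We can now finish the proof of Proposition~\ref{prop}. The derivation of (\ref{wA}) applies on every cone wherever $A\le5/2$. So $|P|\le Cr^{7/16}$ and $w\le Cr^{7/8}$ near the centre, whence $|k|\le Cr^{7/4}$ and $|\Sigma|\le Cr^{35/16}$. At the remaining radii below $r_1$, $w$ and $P$ are bounded, by $m\le M$ and (\ref{barrier}). Along every ingoing ray, therefore,
\begin{equation}
\int\big(|k|+|\Sigma|/\sqrt r\big)\,\frac{dr}r\le C .
\label{integrable}
\end{equation}
Integrating $\dot\eta=-2k\eta+\Sigma/\sqrt r$ bounds $\eta$, and hence $p$. Integrating $\dot h=-krp$ then bounds $h$.

\section{End states of the collapse}
\label{sec:4}

Suppose that $\inf f>0$. By Proposition~\ref{prop} and Lemma~\ref{local}, the solution extends through all of $\Delta_R$. The bounds on $k$ show that $b$ and $g$ lie between positive constants, so the boundary ray reaches the centre. Moreover $p$, $q$, $x$ and $f$ are bounded.

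The Riemann tensor is made of three pieces. The first is $(1-f)/r^2=x(1-x)$. The second is $r^{-1}\nabla_a\nabla_br$, whose trace is $x(1-4x)$ and whose null components are $-(1-2x)p^2$ and $-(1-2x)b^2q^2$. The third is the Gauss curvature $g^{-1}\partial_r(D\ln g-b_r)$ of $\gamma$, where $\partial_r\ln g=r(1-2x)p^2$. It is bounded by (\ref{radial}) and
\[
rDp=b\big[(1-k)p-q\big],\qquad rDx=b(3x-fq^2).
\]
If $R<2$ or $M<\Mth$, the inequalities of Sect.~\ref{sec:2} give $\inf f>0$. This proves part (a).

For the data of part (b) all these bounds are independent of $R$. The triangle $\Delta_R$ contains $\{r+Cu<R\}$, so letting $R\to\infty$ gives the global solution.

To prove dispersion we use compactness, in the spirit of \cite{C87}. If $\phi_0$ has compact support, (\ref{phi}) gives $|\phi|\le Cr^{-1/2}$ at large $r$. The equation for $h$ then gives $|h|\le Cr^{-3/2}$, so $r\phi$ is bounded. Repeating the argument and using (\ref{Y}), we find for $r\ge1$, uniformly in $u$,
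\begin{equation}
|\phi|\le Cr^{-1},\qquad |h|+|p|\le Cr^{-2},\qquad|\eta|\le Cr^{-3}.
\label{tails}
\end{equation}
Reparametrise $u$ so that $b\to1/2$ as $r\to\infty$. Let $\psi(u)$ and $M(u)$ be the limits of $r\phi$ and $m$, and let $N=\int_0^\infty bp\,dr$. By (\ref{flux}), $d\psi/du=N$ and $dM/du=-N^2$, so $N$ is square integrable.

The function $h$ is uniformly Lipschitz. Any sequence of translates $h(u_j+u,r)$ with $u_j\to\infty$ therefore has a subsequence converging to a Lipschitz solution of (\ref{bondi}). The limit is defined for all real $u$, obeys (\ref{tails}), and has constant $\psi$ and $M$.

Let $\delta$ denote the difference between this limit and any of its time translates, and put $W(r)=\sup_{u,\,s\ge r}s^2|\delta h(u,s)|$. The differences $\delta(r\phi)$, $\delta m$ and $\delta b$ vanish at infinity. Integrating the radial equations inwards, on any range $r\ge\bar r>0$, gives
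\[
|\delta\phi|+|\delta m|\le CWr^{-2},\qquad |\delta p|+|\delta k|+|\delta b|\le CWr^{-3}.
\]
Hence $|D\delta h|\le CWr^{-4}$. Integrating along ingoing rays from infinity yields $W(r)\le C\int_r^\infty W(s)s^{-2}ds$, so $W=0$.

The limit is therefore static, and the last equation of (\ref{bondi}) becomes $(r^2bp)_r=0$. As $p$ is bounded at the centre, $p=0$, and so $\phi=m=0$. Since the tails (\ref{tails}) are uniform, part (b) follows.

For part (c) we adapt the thin-shell argument of \cite{C91}. Let $M>\Mth$ and $r_M=2M^{1/3}$, so that $f(r_M,M)=1-\frac3{16}r_M^2<0$. For $m\le M$ and $r\ge r_M$ we have $x\le1/4$. In that range $f\le1$ and $\partial_mf<0$, and $k\le0$ wherever $f>0$.

Fix $R_0>\max(4M,r_M)$. Take $\phi_0$ supported in $[R_0,R_0+d]$, with its amplitude adjusted so that the total mass is $M$. Initially $f\ge1/2$. Let $\chi_1(u)$ and $\chi_2(u)$ be the ingoing rays from the two edges of the shell. Inside $\chi_1$ the space-time is flat, so $\chi_1=r_M$ at $u_1=2(R_0-r_M)$.

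Suppose that no horizon is reached up to $u_1$. Across the shell $b$ increases outwards, so $\chi_2-\chi_1\le d$. The integral $I=\int_{\chi_1}^{\chi_2}dr/f$ satisfies
\[
\frac{dI}{du}=-\int_{\chi_1}^{\chi_2}\frac{\partial_mf\,Dm}{f^2}\,dr\le0,
\]
so $I\le2d$. On the outer ray, (\ref{flux}) gives
\[
(rq)^2\le\Big(\int_{\chi_1}^{\chi_2}|p|\,dr\Big)^2\le I\int_{\chi_1}^{\chi_2}fp^2\,dr\le\frac{4Md}{r_M^2}.
\]
The mass lost along this ray is thus at most $2Md(R_0+d)/r_M^2$. At $u_1$ the ray has $r=r_M+O(d)$ and $m=M-O(d)$, so $f<0$ for small $d$. This contradiction completes the proof of Theorem~\ref{thm}.

The threshold of \cite{TDM} therefore has a sharp counterpart for arbitrary spherical profiles. For $M<\Mth$ there is neither a horizon nor a singularity, however strongly the field focuses. For $M>\Mth$ a horizon can form, and it is the only obstruction to a regular evolution. The curvature bound depends on the data. We make no claim about whether a horizon forms at $M=\Mth$, or about the region behind a horizon.

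\end{document}
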